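# A short proof that the handleslide complex is simply connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin proved that the complex of cut-systems and handleslides of a sutured compression body is connected and simply connected. We give a short, self-contained proof. Surgery along the first wave in a fixed family of arcs gives every cut-system a preferred path to the base vertex. One induction on intersection number shows that these paths are compatible with every edge.

## 1. The theorem

Let $\Sigma$ be a compact oriented surface, possibly disconnected, with no closed component. A *curve* is a smooth unoriented simple closed curve in its interior. An *attaching set* is a finite set $u$ of disjoint curves such that every component of $\Sigma\setminus u$ meets $\partial\Sigma$. Attaching 2-handles to $\Sigma\times[0,1]$ along $u\times\{1\}$ gives the sutured compression body $C(u)$. We identify $\Sigma$ with $\Sigma\times\{0\}$.

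Fix an attaching set $\delta=\{\delta_1,\dots,\delta_n\}$ and put $C=C(\delta)$. A *system* is an attaching set $u$ for which some diffeomorphism $C(u)\to C$ is the identity on $\Sigma$. It has $n$ curves, by Euler characteristic, and each bounds a properly embedded disk in $C$. A *cut-system* is an isotopy class of systems. We write disjoint unions by juxtaposition, so $cxy$ means $c\cup\{x,y\}$.

A *handleslide* of $x$ over $d\in c$ replaces the system $cx$ by $cy$, where $x,y,d$ bound a pair of pants whose interior misses $c$. Equivalently, $y$ is the band sum $x\#d$ along an arc whose interior misses $cx$.

The **handleslide complex** $Y$ has the cut-systems as vertices and the handleslides as edges. Its 2-cells are attached along the following loops. This is the complex $Y_2(C(\delta))$ of [Q, Definition 4.2].

* **Triangles.** The loop through $cxy$, $cyz$, $cxz$, where $x,y,z$ bound a pair of pants.
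* **Squares.** Slide $x_1$ over $d_1$ and $x_2$ over $d_2$ along disjoint arcs, in either order. Here $\{x_1,x_2\}\cap\{d_1,d_2\}=\emptyset$, and if $d_1=d_2$ the arcs reach this curve from opposite sides. The square has type I if all four curves are distinct, type II if only $d_1=d_2$, type III if only $x_1=x_2$, and type IV if both equalities hold.
* **Pentagons.** Let $s,x,d$ be distinct curves of a system. Take disjoint sliding arcs from $s$ to $x$ and from $x$ to $d$ that meet $x$ on the same side. Omitting unchanged curves, the loop is
$$(s,x)\to(s\#x,\,x)\to(s\#x\#d,\,x)\to(s\#x\#d,\,x\#d)\to(s,\,x\#d)\to(s,x).$$

**Theorem** (Qin [Q, Theorem 1.1]). *The complex $Y$ is connected and simply connected.*

### Previous work

Wajnryb [W] proved simple connectivity for a complex of cut-systems of a handlebody in which an edge replaces one curve by a disjoint curve. Juhász, Thurston and Zemke [JTZ, Appendix A] introduced the loops above and sketched how the handlebody case of the theorem follows from Wajnryb's result. The same loops appear in Abouzaid and Manolescu's work on orientations in Heegaard Floer theory [AM, Definition 5.5].

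Qin's proof is the only one I know of the general statement. It first extends Wajnryb's theorem to sutured compression bodies with distinguished disks. This takes nested inductions on the number of curves, the radius of a loop, and the number of its segments, with several steps referred to [W]. It then resolves the edges and cells of that auxiliary complex into handleslides.

### What is new

The statement is Qin's; the contribution here is the proof. Section 4 replaces the whole Wajnryb-type argument [Q, §3] by one lemma about waves and one induction with three short cases. The surface stays fixed, and curves are never put in minimal position. Connectedness comes out of the same argument.

Sections 2 and 3 contain the local facts. They follow ideas of [JTZ] and [Q, §4], whose "minimal resolutions" are our sweeps, and they are proved here in full, in shorter form. Surgery along waves is classical; see [HH] for disk systems. Always operating at the first available place along a fixed arc is the idea of Hatcher's flow [H; HV, §2.4].

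The proof of the theorem uses no result of these papers. It uses only elementary facts about surfaces and handles, including the fact that a null-homotopic simple closed curve in a surface bounds a disk [E, Theorem 1.7].

## 2. Exchanges and sweeps

For an attaching set $c$, let $\Sigma_c$ be the result of cutting $\Sigma$ along $c$ and capping the new boundary circles with disks. We call these disks *scars*; each curve of $c$ has two. Curves of $\Sigma$ that miss $c$ are the same as curves of $\Sigma_c$ that miss the scars.

The surface $\Sigma_c$ is the upper boundary of $C(c)$, and it has no closed component. Hence a curve bounds at most one disk in it, and two disks with disjoint boundaries are nested or disjoint. Since isotopic attaching circles give the same handle attachment, we have:

> $(*)$ If $cx$ is a system, and $y$ misses $c$ and is isotopic to $x$ in $\Sigma_c$, then $cy$ is a system.

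Write $\langle c\rangle$ for the span of $c$ in $H_1(\Sigma;\mathbb Z/2)$. The curves of $c$ are linearly independent there, since the curves in a relation would bound a subsurface missing $\partial\Sigma$. A *meridian* is a curve that is null-homotopic in $C$.

**Lemma 1.** *Let $u=cx$ be a system and $y$ a meridian disjoint from $u$. Then $y$ bounds a disk $D_y$ in $\Sigma_u$, and $[y]\in\langle u\rangle$. The following are equivalent:*

1. *$cy$ is a system;*
2. *$[y]\notin\langle c\rangle$;*
3. *$D_y$ contains exactly one scar of $x$.*

*Proof.* Turned upside down, $C(u)$ is $\Sigma_u\times[0,1]$ with 1-handles attached. So each component of $\Sigma_u$ is $\pi_1$-injective in $C(u)$. Thus $y$ is null-homotopic in $\Sigma_u$ and bounds a disk $D_y$. Removing the scars from $D_y$ shows that $[y]$ is the sum of those curves of $u$ that have exactly one scar in $D_y$. This gives $[y]\in\langle u\rangle$ and (2)⇒(3).

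Under (3), removing the scar of $x$ from $D_y$ leaves an annulus between $x$ and $y$ in $\Sigma_c$, so $(*)$ gives (1). Linear independence gives (1)⇒(2). ∎

An *exchange* is a pair of systems $(cx,cy)$ with $x\cap y=\emptyset$. We allow $x$ and $y$ to be parallel in $\Sigma$. By Lemma 1, they cobound a unique annulus $A$ in $\Sigma_c$.

Suppose $A$ contains $k\ge1$ scars. Cut it along disjoint core curves $x=x_0,x_1,\dots,x_k=y$ into annuli containing one scar each. Then
$$cx_0\to cx_1\to\dots\to cx_k$$
is a path of handleslides, which we call a *sweep*. If $k=0$, then $cx$ and $cy$ are isotopic, and the sweep is the constant path.

**Lemma 2.** *All sweeps of an exchange are homotopic in $Y$ relative to their endpoints.*

*Proof.* Induct on $k$. There is nothing to prove for $k\le1$, so let $k\ge2$. The first step of a sweep is the slide along an arc $\lambda\subset A$ from $x$ to a scar, with interior missing the scars. By induction, the homotopy class of the sweep depends only on $\lambda$. Call it $\sigma(\lambda)$.

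Let $\lambda,\mu$ be two such arcs in general position. We show $\sigma(\lambda)=\sigma(\mu)$ by induction on $|\lambda\cap\mu|$.

If the arcs are disjoint and end on different scars, the two slides span a square of type III or IV. Continue both routes around this square by the same sweep to $y$. This gives $\sigma(\lambda)=\sigma(\mu)$.

If they are disjoint and end on the same scar, then together with that scar they cut $A$ into two pieces, each bordering $x$. Since $k\geq 2$, an arc $\nu$ disjoint from both joins $x$ to another scar. By the previous case, $\sigma(\lambda)=\sigma(\nu)=\sigma(\mu)$.

If they cross, let $q$ be the last crossing along $\mu$, traversed from $x$. Follow $\lambda$ from $x$ to $q$, and then follow $\mu$ to its scar. A push-off $\nu$ of this arc misses $\lambda$ and satisfies $|\nu\cap\mu|<|\lambda\cap\mu|$. Again $\sigma(\lambda)=\sigma(\nu)=\sigma(\mu)$. ∎

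Write $[u,v]$ for the homotopy class of the sweeps of an exchange $(u,v)$. We compose paths from left to right. We have $[v,u]=[u,v]^{-1}$, and an ambient isotopy of the pair does not change $[u,v]$. If the exchange is a handleslide, then $[u,v]$ is the class of that edge.

## 3. Three relations

**Lemma 3.** *In each formula below, assume that all the curves are pairwise disjoint and that every entry is a system. Then*

$$[cx,cy]\,[cy,cz]=[cx,cz],\tag{R1}$$

$$[cxy,cyz]\,[cyz,cxz]=[cxy,cxz],\tag{R2}$$

$$[csx,csy]\,[csy,cty]=[csx,ctx]\,[ctx,cty].\tag{R3}$$

*Proof.* **Step 1: (R1).** Any two of $x,y,z$ cobound an annulus in $\Sigma_c$. One of the curves lies in the annulus between the other two, since otherwise the three annuli would form a closed component of $\Sigma_c$. The relation is symmetric, so suppose this curve is $y$. It is a core of the annulus, because $[y]\notin\langle c\rangle$. A sweep from $x$ to $y$ followed by one from $y$ to $z$ is then a sweep from $x$ to $z$.

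**Step 2: (R3), when $x$ and $y$ cobound an annulus in $\Sigma_c$ that misses $s$ and $t$.** Sweeping this annulus divides the square (R3) into a row of squares of the same kind. So we may assume that the annulus contains at most one scar. If it contains none, an isotopy fixing $c,s,t$ carries $x$ to $y$, and the relation holds. Otherwise $x$, $y$ and some $d\in c$ bound a pair of pants $P\subset\Sigma$ missing $s$ and $t$.

In $\Sigma_{cx}$, the union of $P$ and the two scars attached to it is a disk bounded by $y$. Treat this disk as a single scar, and cut the annulus between $s$ and $t$ into annuli with at most one scar each. The cutting curves $s_i$ miss $P$, so $cs_ix$ and $cs_iy$ are systems by $(*)$. By (R1), it suffices to treat one of these smaller annuli.

If it has no scar, the relation again holds by isotopy. Otherwise $s$, $t$ and some $h\in c\cup\{x,y\}$ bound a pair of pants $P'\subset\Sigma$ whose interior misses $c$ and $P$. There are two possibilities.

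* Suppose $h\in c$. All four sides of (R3) are single slides, in $P$ or in $P'$. They form a square of type I if $h\neq d$. If $h=d$, then $P$ and $P'$ lie on opposite sides of $d$, and the square has type II.
* Suppose $h\in\{x,y\}$; by symmetry, $h=y$. Then $P\cup P'$ is a four-holed sphere bounded by $s,x,d,t$. Choose an arc from $x$ to $d$ in $P$, and a disjoint arc from $s$ to $x$ in $P\cup P'$. Up to isotopy, $y=x\#d$ and $t=s\#x\#d$. The side $[csx,ctx]$ is the two-step sweep through $s\#x$, and the other three sides are single slides. These five edges form a pentagon.

**Step 3: (R2).** By Lemma 1, the disk bounded by $z$ in $\Sigma_{cxy}$ contains exactly one scar of $x$ and exactly one of $y$. So $x,y,z$ bound a pair of pants $Q$ in $\Sigma_c$. Induct on the number of scars in $Q$. If there are none, (R2) is a triangle of $Y$.

Otherwise slide $x$ over one scar within $Q$, obtaining $x'$. Then $x',y,z$ bound a pair of pants with fewer scars. Using Step 2, then the induction hypothesis, and then (R1) twice, we get
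$$\begin{aligned}
[cxy,cxz]&=[cxy,cx'y]\,[cx'y,cx'z]\,[cx'z,cxz]\\
&=[cxy,cx'y]\,[cx'y,cyz]\,[cyz,cx'z]\,[cx'z,cxz]\\
&=[cxy,cyz]\,[cyz,cxz].
\end{aligned}$$

**Step 4: (R3) in general.** The disks $D_y$ and $D_t$ in $\Sigma_{csx}$ are nested or disjoint. The relation is symmetric in the pairs $(x,y)$ and $(s,t)$, so we may assume that $D_y$ lies inside $D_t$ or is disjoint from it. Then $D_y$ misses $t$. Since $D_t$ contains exactly one of the two scars of $s$, the disk $D_y$ contains at most one.

If it contains none, Step 2 applies. If it contains one, then $m=cxy$ is a system by Lemma 1. Every side $[u,v]$ of the square then equals $[u,m][m,v]$. This follows from (R2) for the two sides exchanging $x$ and $y$, and from (R1) for the other two. Hence both sides of (R3) equal $[csx,m][m,cty]$. ∎

## 4. Proof of the theorem

We construct, for each system $u$, a homotopy class $p(u)$ of paths from $u$ to $\delta$, such that $[u,v]\,p(v)=p(u)$ for every exchange.

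### The reference arcs

Thicken the curves $\delta_i$ to disjoint annuli. From each of their $2n$ boundary circles, push a thin finger out to $\partial\Sigma$, keeping everything disjoint. This is possible because every component of $\Sigma\setminus\delta$ meets $\partial\Sigma$. We obtain disjoint annuli $A_i$ with cores $\delta_i$, each of whose boundary circles meets $\partial\Sigma$ in an interval.

The remaining parts of these circles are $2n$ disjoint properly embedded arcs. Let $\ell$ be their union. Orient and number the arcs, so that the points of $\ell$ are linearly ordered. From now on, all curves are transverse to $\ell$. We need two properties.

**(a)** *Each arc of $\ell$, closed up by an interval in $\partial\Sigma$, is null-homotopic in $C$.* Indeed, this loop is parallel to some $\delta_i$.

**(b)** *A system that misses $\ell$ consists of one core of each $A_i$, and so is isotopic to $\delta$.*

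To prove (b), suppose one of its curves lies outside the annuli. By Lemma 1, it bounds a disk in $\Sigma_\delta$. This disk contains no scar, because the fingers join every scar to $\partial\Sigma$ without crossing the curve. So the curve is null-homologous, which is impossible. Thus all $n$ curves lie in the annuli, and linear independence forces one core in each.

### The first wave

Let $S$ be a finite set of disjoint curves, each belonging to some system. Pass to the universal cover $\widetilde C$, taken componentwise. The curves of $S$ lift to closed curves.

A *return* of $S$ is a nondegenerate subarc of $\ell$ that has a lift with both ends on the same lift of a curve of $S$. A *first return* is one whose terminal point is earliest in $\ell$. Being a return to $s$ depends only on $s$. Therefore:

> A first return of $S$, with ends on $s$, is also a first return of every subset of $S$ containing $s$.

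**Lemma 4.** *If $S$ meets $\ell$, it has a unique first return $w$. This arc is a wave: its interior misses $S$, and its two ends meet a curve $s\in S$ from the same side.*

*Proof.* Every lift $\tilde r$ of a curve of $S$ bounds a properly embedded disk in $\widetilde C$. This disk separates its component of $\widetilde C$, which is simply connected. By (a), a lifted arc of $\ell$ that crosses $\tilde r$ must cross it again. So returns exist.

Let $w$ be a first return, with a lift $\tilde w$ whose ends lie on $\tilde s$. The interior of $\tilde w$ misses $\tilde s$, since otherwise some return would end earlier. Hence $w$ is determined by its terminal point. Also, $\tilde w$ stays on one side of the disk bounded by $\tilde s$, so it meets $\tilde s$ from the same side at both ends.

Suppose $\tilde w$ crosses another lift $\tilde r$ of a curve of $S$. The curve $\tilde s$ lies on one side of the disk bounded by $\tilde r$, so $\tilde w$ crosses $\tilde r$ twice. This again gives a return that ends earlier, a contradiction. ∎

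A thin neighbourhood of $s\cup w$, on the side of $s$ containing $w$, is a pair of pants. Its boundary consists of $s$ and two curves $s',s''$ disjoint from $S$. These lift to closed curves in $\widetilde C$, so they are meridians. Moreover,
$$[s']+[s'']=[s],\qquad |s'\cap\ell|+|s''\cap\ell|=|s\cap\ell|-2 .$$

Apply this with $S$ a system $u$ that meets $\ell$. By Lemma 1, both $[s']$ and $[s'']$ lie in $\langle u\rangle$. Their sum is $[s]$, so exactly one lies outside the index-two subgroup $\langle u\setminus\{s\}\rangle$. Replace $s$ by that curve. By Lemma 1 this gives a system $u^*$, and $|u^*\cap\ell|<|u\cap\ell|$.

Using (b), define recursively
$$p(u)=\begin{cases}\text{the constant path at }\delta,& u\cap\ell=\emptyset,\\ [u,u^*]\;p(u^*),&\text{otherwise.}\end{cases}$$

The only choice is that of the thin neighbourhood, and two choices differ by an ambient isotopy preserving $u$ and $\ell$. Ambient isotopies preserving $\ell$ carry first returns to first returns. So, by induction on $|u\cap\ell|$, the class $p(u)$ is well defined and invariant under such isotopies.

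### The induction

**Proposition 5.** *For every exchange $(u,v)$, we have $[u,v]\,p(v)=p(u)$.*

*Proof.* The assertion is symmetric in $u$ and $v$. Put $S=u\cup v$ and induct on $|S\cap\ell|$.

If this number is zero, then by (b) the two exchanged curves are cores of the same $A_i$, which contains no other curve of $S$. So all three paths are constant.

Otherwise, let the first return of $S$ have its ends on $s$. It is also the first return of every system in $S$ that contains $s$. Take $s',s''$ disjoint from $S$, as above.

*Case 1: $s$ is one of the exchanged curves.* Say $u=cs$ and $v=cy$. Then $u^*=ct$ with $t\in\{s',s''\}$. The pair $(u^*,v)$ is an exchange whose union meets $\ell$ in fewer points. By (R1) and induction,
$$[u,v]\,p(v)=[u,u^*]\,[u^*,v]\,p(v)=[u,u^*]\,p(u^*)=p(u).$$

In the remaining cases $s$ is a common curve. Write $u=csx$ and $v=csy$.

*Case 2: $m=cxy$ is a system.* The exchanges $(u,m)$ and $(m,v)$ both have union $S$, and both fall under Case 1. By (R2),
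$$[u,v]\,p(v)=[u,m]\,[m,v]\,p(v)=[u,m]\,p(m)=p(u).$$

*Case 3: $cxy$ is not a system.* By Lemma 1, $[y]\in\langle cx\rangle$, so $\langle cx\rangle=\langle cy\rangle$ by dimension. The definitions of $u^*$ and $v^*$ therefore select the same curve $t\in\{s',s''\}$. Thus $(u^*,v^*)=(ctx,cty)$ is an exchange whose union meets $\ell$ in fewer points. By (R3) and induction,
$$[u,v]\,p(v)=[u,v]\,[v,v^*]\,p(v^*)=[u,u^*]\,[u^*,v^*]\,p(v^*)=[u,u^*]\,p(u^*)=p(u).\qquad∎$$

### Conclusion

The class $p(u)$ depends only on the isotopy class of $u$. To see this, break an isotopy into steps so small that consecutive systems are cores of a common family of $n$ disjoint annuli. Perturb the intermediate systems and the boundaries of the annuli to be transverse to $\ell$. In one annulus at a time, exchange the old core for a boundary circle, and then exchange that circle for the new core. These exchanges have constant sweeps, so by Proposition 5 they do not change $p$.

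Thus every vertex $u$ of $Y$ has a well-defined class $p(u)$ of paths to $\delta$. In particular, $Y$ is connected. Every edge $u\to v$ is represented by an exchange transverse to $\ell$, so Proposition 5 says that its class is $p(u)\,p(v)^{-1}$. The product of these classes around any edge loop telescopes to the identity. Hence $Y$ is simply connected. ∎

## 5. The consequence for Heegaard invariants

For completeness, we recall how the theorem gives Qin's extension result. This deduction is not new; it is that of [JTZ, Theorem A.6] and [Q, §5].

Let $\mathcal G$ be the graph of isotopy diagrams for a given set of diffeomorphism types of sutured manifolds. Its arrows are the $\alpha$- and $\beta$-equivalences, the stabilizations and destabilizations, and the diffeomorphisms. Let $\mathcal G'$ be the subgraph in which the only equivalences are handleslides. A *weak* invariant is a graph morphism from $\mathcal G$ to a category that sends arrows to isomorphisms. A *loose* invariant is the same on $\mathcal G'$.

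A weak invariant is *strong* if it satisfies the functoriality, commutativity, continuity and handleswap axioms of [JTZ, Definition 2.32]. A loose invariant is *tight* if it satisfies these axioms on $\mathcal G'$, with functoriality for equivalences replaced by two conditions:

* It commutes on the loops of Section 1, with reversed slides giving inverse maps.
* It commutes on stabilization slides [JTZ, Definition 7.7], the loops that compare stabilizing on the two sides of an attaching curve.

**Corollary** ([Q, Theorem 1.3]). *Every loose invariant extends to a weak invariant. Every tight invariant extends uniquely to a strong invariant.*

*Proof.* Since $Y$ is connected, each equivalence can be written as a path of handleslides. Assign to it the composite isomorphism, using the one-edge path for a handleslide. This gives a weak extension.

If the invariant is tight, simple connectivity makes the composite independent of the path. So the extension is functorial on equivalences, and it is the only extension with this property. The only axiom not inherited from $\mathcal G'$ is commutativity of the distinguished rectangles that have equivalences as sides.

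A rectangle of $\alpha$- and $\beta$-equivalences divides into a grid of distinguished rectangles of $\mathcal G'$. A rectangle of equivalences and diffeomorphisms divides into a row of them.

In the remaining kind of rectangle, two opposite sides are stabilizations replacing a disk $D$ by a punctured torus. Write the unstabilized equivalence as a sequence of handleslides away from $D$, isotopies away from $D$, and pushes of one curve across $D$. After stabilization, these give distinguished rectangles of $\mathcal G'$, identities, and stabilization slides, respectively. All of these commute. ∎
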